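\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\lab}{\operatorname{lab}}
\newcommand{\err}{\operatorname{err}}

\title{A Constant-Factor Approximation for Chromatic $k$-Median}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Chromatic $k$-Median, where the clients are partitioned into groups and no two clients of a group may be assigned to the same facility. Constant-factor approximations in general metrics were known with running time exponential in $k$. We give a randomized polynomial-time constant-factor approximation. It opens at most $k$ facilities, violates no constraint, allows groups of any size, and also handles non-uniform opening costs.

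The algorithm rounds the natural LP. We show that any fractional set of $k$ facilities can be rounded, preserving marginals, so that the total cost of matching the groups to the facilities grows by only a constant factor. We first divide the fractional solution into bundles of unit mass that suit all groups at once. A flow rounding then makes the denominator constant, and a moat-growing argument rounds half-integral solutions.
\end{abstract}

\section{Introduction}
The $k$-Median problem is one of the basic problems of clustering and location theory. Constant-factor approximations are known for the problem itself~\cite{CGTS} and for several constrained versions, including Fault-Tolerant $k$-Median~\cite{HHLLS} and Fault-Tolerant Matroid Median~\cite{Deng}. In these versions, a client can choose among the open facilities without regard to other clients.

Ding and Xu~\cite{DX12,DX20} studied a version in which this is no longer so. The points have colors, and a cluster may contain at most one point of each color. We consider this problem in general metrics.

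\begin{definition}
In \emph{Chromatic $k$-Median} we are given clients $V_C$, partitioned into groups $G_g$, facilities $V_F$, a metric $d$ on $V_C\cup V_F$, and an integer $k$. We must open a set $S\subseteq V_F$ with $|S|\le k$ and find an assignment $\pi:V_C\to S$ that is injective on each group, minimizing $\sum_j d(j,\pi(j))$. In the version with \emph{opening costs} $o_i\geq 0$, we also pay $\sum_{i\in S}o_i$.
\end{definition}

Each group thus pays for a minimum-cost matching into $S$. Singleton groups give $k$-Median, and other choices give the following problems.
\begin{itemize}
\item \textbf{Fault tolerance}: a client that must be connected to $r$ distinct facilities is a group of $r$ colocated clients.
\item \textbf{Barycenters}: if every group has $k$ clients, we seek a Wasserstein barycenter with $k$ equal atoms. Smaller groups are partial observations of the barycenter.
\item \textbf{Server placement}: we station $k$ vehicles before learning which of several listed scenarios occurs. A scenario is a set of simultaneous requests, each needing its own vehicle.
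\end{itemize}
We assume every group has at most $\min\{k,|V_F|\}$ clients, since otherwise there is no solution. The natural relaxation for opening exactly $k$ facilities is
\begin{equation}\label{eq:lp}
\min\ \sum_i o_iy_i+\sum_{i,j}d(i,j)x_{ij}\quad\text{s.t.}\quad
\sum_i x_{ij}=1,\quad \sum_{j\in G_g}x_{ij}\le y_i\le 1,\quad \sum_i y_i=k,\quad x\ge0 .
\end{equation}

\subsection{Related Work}
\paragraph{Chromatic clustering.}
Ding and Xu~\cite{DX12,DX20} gave approximation algorithms in Euclidean space whose running time is exponential in $k$. For general metrics, Bandyapadhyay, Fomin and Simonov~\cite[Theorem 11.6]{BFS} gave a $(3+\epsilon)$-approximation, again in time exponential in $k$. In polynomial time, embedding into hierarchically separated trees~\cite{FRT} gives an $O(\log n)$-approximation on $n$ points, because \eqref{eq:lp} can be rounded without loss on such trees. We are not aware of an earlier polynomial-time constant-factor approximation. Li, Yi and Zhang~\cite{LYZ} treat a related problem, with a lower bound on cluster sizes and the maximum radius as objective.

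\paragraph{Fault tolerance and incompatible customers.}
Hajiaghayi et al.~\cite{HHLLS} gave a constant-factor approximation for Fault-Tolerant $k$-Median with non-uniform requirements, which is the case where each group lies at a single point. Friggstad and Wu~\cite{FW} study facility location when the clients of each facility must be independent in a matroid. For partition matroids they obtain a $(15+\epsilon)$-approximation by local search. This covers our problem when the bound $k$ is dropped.

\subsection{Our Results and Techniques}

\begin{theorem}\label{thm:main}
There is a randomized polynomial-time $O(1)$-approximation for Chromatic $k$-Median, also with non-uniform opening costs. The relaxation \eqref{eq:lp} has constant integrality gap.
\end{theorem}

This follows from a rounding theorem. For $a,y\in\R_{\ge0}^X$ with $a(X)\le y(X)$, let $N(a-y)$ be the minimum cost of transporting all of $a$ into $y$. Suppose $y(X)=k$ is an integer. A \emph{rounding} of $y$ is a random vector $Y$ with $Y(x)\in\{\lfloor y(x)\rfloor,\lceil y(x)\rceil\}$, $Y(X)=k$ and $\E Y=y$.

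\begin{theorem}\label{thm:round}
There is a constant $C_0$ with the following property. Let $(X,d)$ be a finite metric space, let $y\in\R_{\ge0}^X$ have integer mass $k$, and let $a_g\in\Z_{\ge0}^X$ be vectors of mass at most $k$ with weights $w_g>0$. In expected time polynomial in $k$ and the input size, we can sample a rounding $Y$ of $y$ with
\[
\E\sum_g w_gN(a_g-Y)\le C_0\sum_g w_gN(a_g-y).
\]
\end{theorem}

\begin{corollary}\label{cor:obl}
Every such $y$ has a single rounding $Y$ satisfying $\E N(a-Y)\le C_0N(a-y)$ for all $a\in\Z_{\ge0}^X$ of mass at most $k$.
\end{corollary}

The constant $C_0$ is very large, and we make no attempt to reduce it.

For each group $g$, let $\lambda_g(x)$ be the distance from $x$ within which $g$ leaves a small constant amount of $y$ unused. Below this distance, $g$ pays for the fractional structure of $y$. Beyond it, $g$ has spare supply to fall back on. The proof has three steps.

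In Section~\ref{sec:bundle} we assign the mass of $y$ to bundles of mass one, so that every group can afford the assignment distances truncated at its own $\lambda_g$. Truncating at the distance to a facility the group does not use, and bounding the result for all groups at once by Lipschitz test functions, is also how Friggstad and Wu~\cite{FW} bound their swaps. Their map lets eight facilities share a target, whereas our bundles must be filled exactly. We sort the groups at each point by $\lambda_g$ and form levels of geometrically increasing weight, as in the doubling method~\cite{CKNY}. Within a level, we glue together the groups' own solutions by the labeling of Kleinberg and Tardos~\cite{KT}.

In Section~\ref{sec:network} we route the bundles through a network of clusters and round the flow to multiples of a small constant $\eta$, by dependent rounding~\cite{GKPS}. Errors above $\lambda_g$ are then much smaller than the spare supply of $g$. One family of clusters comes from the greedy rule of Charikar et al.~\cite{CKMN}.

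In Section~\ref{sec:half} we round half-integral vectors, which we need to do only $\log_2(1/\eta)$ times. Greedily pairing the fractional points can lose a polynomial factor~\cite{RT}. We instead grow and contract moats, in the manner of~\cite{AKR,GW}, starting with the points that matter to the most groups.

\section{Preliminaries and Common Results}

\subsection{Notation}
We work in the setting of Theorem~\ref{thm:round}, scaled so that all $w_g\ge1$. Put $L=\sum_g w_gN(a_g-y)$. If $L=0$, then $y\ge a_g$ for all $g$ and any rounding will do, so assume $L>0$.

Vectors in $\R^X$ are treated as signed measures, products are pointwise, and $B(x,r)$ is a closed ball. A \emph{flow} $f$ is a nonnegative function on ordered pairs. It has boundary $\partial f=\sum f(x,z)(\one_x-\one_z)$ and cost $|f|=\sum f(x,z)d(x,z)$. We write $|f|_A$ for the cost of the pairs that have an end in $A$.

A \emph{radius function} is a nonnegative 1-Lipschitz function $\lambda$. With $h$ ranging over 1-Lipschitz functions, define
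\[
N(v)=\sup_{h\ge0}\ip hv,\qquad N_\lambda(v)=\max_{0\le h\le\lambda}\ip hv,\qquad \|v\|_\lambda=\max_{|h|\le\lambda}\ip hv .
\]
By LP duality, $N$ agrees with the earlier definition. Likewise $N_\lambda(v)$ is the cost of transporting $v^+$ into $v^-$ when a unit at $x$ may pay $\lambda(x)$ instead of moving, and
\[
\|v\|_\lambda=\min\{|f|+\ip\lambda{|\rho|}: v=\partial f+\rho\}.
\]
For integral $v$, these problems have integral optimal solutions. All three functionals are subadditive, and $N$ and $N_\lambda$ are monotone in $v$. Also $N_\lambda(v)\le\|v\|_\lambda\le N_\lambda(v)+N_\lambda(-v)$.

We fix $c=2^{-20}$, a sufficiently large constant $K\geq 64$, and $\epsilon=1/(120K)$. The letter $C$ denotes constants that do not depend on $K$, while $O(\cdot)$ may depend on $K$. A nonnegative random quantity is \emph{paid} if its expectation is $O(L)$.

\subsection{Restricting a Flow}
\begin{lemma}\label{lem:mult}
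Let $\lambda,\mu$ be radius functions, and let $\chi:X\to[0,1]$ be a random function that vanishes outside a fixed set $A$. Suppose that for all $x,z$,
\[
\E\chi(x)\le\gamma,\qquad \lambda(x)\,\E\chi(x)\le\gamma\mu(x),\qquad \min\{\lambda(x),\lambda(z)\}\,\E|\chi(x)-\chi(z)|\le\gamma\, d(x,z).
\]
Then $\E\|\chi\cdot(\partial f+\rho)\|_\lambda\le2\gamma\big(|f|_A+\ip{\mu\one_A}{|\rho|}\big)$ for fixed $f$ and $\rho$.
\end{lemma}
\begin{proof}
For a pair with $\lambda(x)\le\lambda(z)$, write $\chi\cdot(\one_x-\one_z)=\chi(z)(\one_x-\one_z)+(\chi(x)-\chi(z))\one_x$. Each term has expected norm at most $\gamma d(x,z)$. The second hypothesis handles $\rho$.
\end{proof}

We often apply this to random threshold sets, as in~\cite{CKR}. Let $u$ be uniform in $[\alpha,2\alpha]\subseteq(0,1]$. The function $\min\{\mu/\lambda,1\}$ differs at $x$ and $z$ by at most $2d(x,z)/\min\{\lambda(x),\lambda(z)\}$. Hence
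\begin{equation}\label{eq:cut}
\min\{\lambda(x),\lambda(z)\}\cdot\Pr\big[\{\mu<u\lambda\}\text{ separates $x$ and $z$}\big]\le 2d(x,z)/\alpha .
\end{equation}

\subsection{Sparse Supply}
Call $\sigma\ge0$ \emph{$\lambda$-sparse} if $\sigma(B(x,c\lambda(x)))\le1/2$ whenever $\lambda(x)>0$. The \emph{excess} $\ex_\lambda(\sigma)$ is the minimum of $\ip\lambda{\sigma'}$ over $0\le\sigma'\le\sigma$ such that $\sigma-\sigma'$ is $\lambda$-sparse. Sparse supply is of little help to integral demand.

\begin{lemma}\label{lem:sparse}
If $v$ is integral and $\sigma\ge0$, then $N_\lambda(v)\le C\big(N_\lambda(v-\sigma)+\ex_\lambda(\sigma)\big)$.
\end{lemma}
\begin{proof}
By subadditivity, we may assume $\sigma$ is $\lambda$-sparse. Put $\mu=c\lambda/5$ and take an optimal integral solution for $N_\mu(v)$. Each unit $j$ of $v^+$ pays an amount $\kappa_j$. This is $d(j,\pi(j))$ if $j$ is matched to a unit $\pi(j)$ of $v^-$, and $\mu(j)$ otherwise.

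A \emph{chain} from $x$ is a sequence of units $j_1,\dots,j_n$ of $v^+$, all but possibly the last being matched. Its \emph{hops} are the distances $d(x,j_1)$ and $d(\pi(j_t),j_{t+1})$. Its \emph{gain} is $\sum_t\kappa_{j_t}$ minus the sum of the hops. Let $h(x)$ be the supremum of $0$ and all gains from $x$. This function is 1-Lipschitz.

By complementary slackness, every optimal dual solution is at least $h$. So $h\le\mu$, the function $h$ vanishes at unused units of $v^-$, and the supremum is attained by a chain of distinct units. Moreover $h(j)\ge\kappa_j+h(\pi(j))$ for matched $j$, and $h(j)\geq\kappa_j$ for the others. Thus $\ip hv\ge\sum_j\kappa_j=N_\mu(v)$.

Suppose $h(x)>0$ and take a best chain. Let $t$ be the first index with $\kappa_{j_1}+\dots+\kappa_{j_t}\ge h(x)$. Let $S<h(x)\le\mu(x)$ be the sum of the first $t-1$ payments, and let $D$ be the sum of the hops up to $j_t$. The rest of the chain shows that
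\[
h(x)+D-S\le h(j_t)\le\mu(j_t)\le\mu(x)+(D+S)/5,
\]
so $D\le1.5\mu(x)$. Each $j\in\{j_1,\dots,j_t\}$ therefore has $d(x,j)\le2.5\mu(x)\le5\mu(j)=c\lambda(j)$. It follows that
\[
\ip h\sigma\le\sum_j\kappa_j\,\sigma(B(j,c\lambda(j)))\le N_\mu(v)/2 .
\]
Hence $N_\mu(v)\le2N_\mu(v-\sigma)$. Finally, $N_\lambda(v)\le(5/c)N_\mu(v)$ and $N_\mu\le N_\lambda$.
\end{proof}

\section{Bundling the Fractional Solution}\label{sec:bundle}
For each group, fix an optimal transport and write
\[
y-a_g=s_g+\partial f_g,\qquad s_g\ge0,\qquad |f_g|=N(a_g-y).
\]
The \emph{spare supply} $s_g$ has integer mass. Let $\lambda_g(x)=\min\{r:s_g(B(x,r))\ge\epsilon\}$, or let $\lambda_g$ be the diameter of $X$ if $s_g=0$. This is a radius function, and $s_g$ is $\mu$-sparse for every $\mu\le\lambda_g$.

A \emph{bundling} consists of \emph{sources} and \emph{centers}, each with a location and a \emph{height}. We name them by their locations and write $t_x,t_p$ for their heights. Each $x\in X$ is an \emph{ordinary} source of mass $y(x)$ and height $0$. There may also be \emph{extra} sources of mass $1$. The sources are divided into \emph{particles}, which are assigned to centers so that each center receives mass exactly $1$.

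A particle of mass $m$ from $x$ to $p$ has length $\len=\max\{t_x,t_p,d(x,p)\}$. A source or center is \emph{visible} to $g$ if its height is less than $\lambda_g$ at its location. In the analysis, particles may be subdivided freely. This section proves the following.

\begin{theorem}\label{thm:bundle}
We can compute a random bundling for which there are numbers $\kappa_g$, with $\sum_g w_g\kappa_g$ paid, as follows. For each $g$ there are a measure $s'_g\geq 0$ and a set of \emph{free} particles such that:
\begin{enumerate}
\item[(i)] $y-a_g-s'_g$ is the boundary of a flow of cost at most $\kappa_g$, and if $s_g\ne0$ then $s'_g(B(x,3\lambda_g(x)))\ge\epsilon$ for all $x$;
\item[(ii)] the free particles, placed at their sources, form a measure that is at most $s'_g$;
\item[(iii)] $\sum m\min\{\len,\lambda_g(p)\}\le\kappa_g$, summed over the particles with a visible center;
\item[(iv)] $\sum m\min\{\len,\lambda_g(x)\}\le\kappa_g$, summed over the non-free particles with a visible source.
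\end{enumerate}
\end{theorem}

\subsection{A Common Solution for One Level}
Let $n(x,t)$ be the total weight of the groups with $\lambda_g(x)\ge t$. Let $\Lambda_i(x)$ be the largest $t$ with $n(x,t)\ge K^i$, or $0$ if there is none. These radius functions are nonincreasing in $i$. We have $\Lambda_{-1}=\Lambda_0=\max_g\lambda_g$, and $\Lambda_I=0$ for the first $I$ with $K^I>\sum_g w_g$. We repeatedly use that
\begin{equation}\label{eq:weight}
\text{the groups with $\lambda_g(x)>\Lambda_{i+1}(x)$ have total weight less than $K^{i+1}$.}
\end{equation}
For $0\le i<I$, choose independent uniform $u_i\in[1/8,1/4]$ and put $R_i=\{\Lambda_{i+1}<u_i\Lambda_i\}$.

\begin{lemma}\label{lem:level}
For each $i$ we can sample an integral vector $Q_i$ and a measure $\bar s_i\ge0$, both supported on $R_i$, such that
\begin{equation}\label{eq:fresh}
\bar s_i(B(x,\Lambda_i(x)/24))\le2K\epsilon\qquad(x\in R_i),
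\end{equation}
and $\sum_iK^i\|\one_{R_i}y-Q_i-\bar s_i\|_{\Lambda_i}$ is paid. Different levels are independent.
\end{lemma}
\begin{proof}
Put $W=K^i$ and $\Delta=(\Lambda_i-2\Lambda_{i+1})^+$. On $R_i$ we have $\Delta>\Lambda_i/2$. Define the 5-Lipschitz functions
\[
\theta_g=\big(\min\{\Delta/2,\ \lambda_g-2\Lambda_{i+1}-\Delta/2,\ 2\Lambda_{i-1}-\lambda_g\}\big)^+\le\lambda_g .
\]
If $\theta_g(x)>0$, then $\Lambda_{i+1}(x)<\lambda_g(x)/2<\Lambda_{i-1}(x)$. So a pair $(g,x)$ has $\theta_g(x)>0$ on at most two levels. Also, the groups with $\theta_g(x)>0$ have weight less than $KW$.

Where $\Delta>0$, the groups with $\Lambda_i\le\lambda_g\le\Lambda_{i-1}$ have $\theta_g=\Delta/2$ and total weight at least $W/2$. Thus $\Theta=\sum_g w_g\theta_g\ge W\Delta/4$, and $p_g=w_g\theta_g/\Theta$ satisfies $p_g\le2w_g/W$.

Label the points with $\Delta>0$ as in~\cite{KT}. Repeatedly draw $g$ with probability proportional to $w_g$, together with a uniform threshold in $[0,\max\Delta]$. Give label $g$ to every unlabeled point where $\theta_g$ exceeds the threshold. To run in polynomial time, we condition each round on labeling some new point. Then $\Pr[\lab(x)=g]=p_g(x)$. The first round that labels $x$ or $z$ shows that
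\[
\Pr[\lab(x)=\lab(z)=g]\ge\frac{w_g(\theta_g(x)-5d(x,z))}{\Theta(x)+5KWd(x,z)}.
\]
Therefore
\begin{equation}\label{eq:kt}
\Pr[\lab(x)=g\ne\lab(z)]=O\Big(\frac{w_g\,d(x,z)}{W\Delta(x)}\Big).
\end{equation}
Set $Q_i(x)=a_{\lab(x)}(x)$ and $\bar s_i=\sum_g p_gs_g$ on $R_i$.

For \eqref{eq:fresh}, suppose $\theta_g$ is positive somewhere in the ball, whose radius is at most $\Delta(x)/12$. The middle term of $\theta_g$ is $4.5$-Lipschitz, so $\lambda_g(x)>2\Lambda_{i+1}(x)+\Delta(x)/8$. Such groups have $s_g$-mass less than $\epsilon$ in the ball, and weight less than $KW$. This gives \eqref{eq:fresh}.

For the error, write
\[
\one_{R_i}y-Q_i-\bar s_i=\sum_{g,g'}\chi_{gg'}\cdot(y-a_g-s_{g'}),\qquad \chi_{gg'}=\one_{R_i}\one_{\{\lab=g\}}\,p_{g'} .
\]
Let $\mu=\min\{\theta_g,\theta_{g'}\}/5$, and let $A$ be its support. The measure $s_{g'}$ is $\mu$-sparse, and $a_g-a_{g'}-s_{g'}\le\partial f_{g'}-\partial f_g$. Lemma~\ref{lem:sparse} gives $N_\mu(a_g-a_{g'})\le C(|f_g|_A+|f_{g'}|_A)$, and the same holds with $g$ and $g'$ exchanged. Hence
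\[
\|y-a_g-s_{g'}\|_\mu\le C(|f_g|_A+|f_{g'}|_A).
\]

Lemma~\ref{lem:mult} applies to $\chi_{gg'}$ with $\lambda=\Lambda_i$ and $\gamma=O(w_gw_{g'}/W^2)$. Indeed, its second hypothesis follows from $p_gp_{g'}\le 8w_gw_{g'}\min\{\theta_g,\theta_{g'}\}/(W^2\Delta)$. Its third follows from \eqref{eq:cut} and \eqref{eq:kt}; note that \eqref{eq:kt} also bounds $p_g(x)-p_g(z)$.

A pair in $f_g$ meets $A$ only for groups $g'$ of total weight less than $2KW$. So the expected error is $O(1/W)\sum_g w_g|f_g|_{\{\theta_g>0\}}$. Each pair in $f_g$ is counted on at most four levels, which proves the lemma.
\end{proof}

\subsection{Combining the Levels}
Put $(P_I,\sigma_I)=(0,y)$. For $i=I-1,\dots,0$, let $(P_i,\sigma_i)$ equal $(Q_i,\bar s_i)$ on $R_i$ and $(P_{i+1},\sigma_{i+1})$ elsewhere. Write $\err_i=y-P_i-\sigma_i$ and $e_i=\|\err_i\|_{\Lambda_i}$.

For $0<t\le\Lambda_0(x)$, the \emph{level of $t$ at $x$} is the $i$ with $\Lambda_{i+1}(x)<t\le\Lambda_i(x)$. Equivalently, $K^i\le n(x,t)<K^{i+1}$. Put $P(x,t)=P_i(x)$ and $\sigma(x,t)=\sigma_i(x)$ for this $i$, and use $i=I$ when $t=0$. For the analysis, choose an independent uniform $u\in[1/2,1]$ and define
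\[
P^g(x)=P(x,u\lambda_g(x)),\qquad \sigma^g(x)=\sigma(x,u\lambda_g(x)),\qquad D_g=\|y-P^g-\sigma^g\|_{\lambda_g}.
\]

\begin{lemma}\label{lem:splice}
Both $\sum_iK^ie_i$ and $D=\sum_g w_gD_g$ are paid.
\end{lemma}
\begin{proof}
Outside $R_i$ we have $\Lambda_i\le8\Lambda_{i+1}$. By \eqref{eq:cut}, Lemma~\ref{lem:mult} applies to the indicator of $X\setminus R_i$ with $\lambda=\Lambda_i$, $\mu=\Lambda_{i+1}$ and $\gamma=16$. So $\E e_i$ is at most $32\,\E e_{i+1}$ plus the expected level-$i$ error of Lemma~\ref{lem:level}. Multiply by $K^i$, sum, and use $K\ge64$.

Next, $y-P^g-\sigma^g=\sum_i\one_{\{\Lambda_{i+1}<u\lambda_g\le\Lambda_i\}}\err_i$. Apply Lemma~\ref{lem:mult} to the $i$th term with $\lambda=\lambda_g$, $\mu=\Lambda_i$, $\gamma=8$ and $A=\{\lambda_g>\Lambda_{i+1}\}$. By \eqref{eq:weight}, the weighted sum over $g$ is at most $CK^{i+1}e_i$ in expectation over $u$.
\end{proof}

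\subsection{Bounding the Excess}
To compare $P^g$ with $a_g$, we need $\sigma^g$ to be nearly sparse. Inequality \eqref{eq:fresh} gives this where some $R_i$ has supplied a solution at a comparable radius. Elsewhere, $n(x,t)$ grows quickly as $t$ decreases, and we charge the excess to the many groups with a slightly smaller radius.

\begin{lemma}\label{lem:excess}
$\mathcal E=\sum_g w_g\ex_{\lambda_g}(\sigma^g)+\sum_iK^i\ex_{\Lambda_i}(\sigma_i)$ is paid.
\end{lemma}
\begin{proof}
Call the interval $(\Lambda_{i+1}(x),\Lambda_i(x)]$ \emph{fresh} if $x\in R_i$. For a power of two $\tau$, say $x$ is \emph{$\tau$-steep} if $\tau\le\Lambda_0(x)$ and no fresh interval at $x$ meets $[\tau/512,\tau]$. Then $\sigma(x,\cdot)$ is constant on that range. Let $\nu_\tau(x)$ be this constant, and let $\nu_\tau=0$ at other points.

An interval that is not fresh has $\Lambda_i\le8\Lambda_{i+1}$. So at a $\tau$-steep point, the numbers $\tau/2$, $\tau/16$ and $\tau/128$ have different levels. Therefore
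\begin{equation}\label{eq:steep}
\text{the groups with $\lambda_g(x)\in[\tau/128,\tau/2)$ have weight at least $(K-1)\,n(x,\tau)$.}
\end{equation}
Call a $\tau$-steep point $x$ \emph{$\tau$-crowded} if $\nu_\tau(B(x,10c\tau))>1/8$, and put
\[
\mathcal B=\sum_\tau\ \sum_{x\ \tau\text{-crowded}}\tau\,\nu_\tau(x)\,n(x,\tau).
\]

\emph{Step 1: $\mathcal E\le C\mathcal B$.}
Every measure in the definition of $\mathcal E$ has the form $x\mapsto\sigma(x,t(x))$ with $t=v\lambda$. Here $(v,\lambda)$ is $(u,\lambda_g)$ or $(1,\Lambda_i)$. For $\lambda(x)>0$, let $\tau(x)$ be the power of two with $\tau(x)\le t(x)<2\tau(x)$. Call $x$ \emph{new} if a fresh interval meets $[\tau(x)/512,t(x)]$. Otherwise $x$ is $\tau(x)$-steep and carries mass $\nu_{\tau(x)}(x)$.

Remove the mass at the points that are not new and are $\tau(x)$-crowded. Each such point costs at most $4\tau(x)\nu_{\tau(x)}(x)$. The measures with $\tau(x)=\tau$ have total weight at most $3n(x,\tau)$ in $\mathcal E$. So the total cost is at most $C\mathcal B$.

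It remains to see that what is left is $\lambda$-sparse. Consider the ball $B(x_0,c\lambda_0)$, where $\lambda_0=\lambda(x_0)>0$. On it, $\tau(x)$ takes at most two values, and the ball has diameter at most $10c\tau(x)$. So the remaining points that are not new contribute at most $1/4$.

A new point $x$ carries mass $\bar s_i(x)$ for some $i$ with $x\in R_i$, $\Lambda_i(x)\ge\lambda(x)/2048$ and $\Lambda_{i+1}(x)<\lambda(x)$. Any such $i$ satisfies
\[
\Lambda_i(x_0)\ge\lambda_0/4096,\qquad \Lambda_{i+1}(x_0)\le\min\{2\lambda_0,\Lambda_i(x_0)/2\}.
\]
At most $15$ indices do so. By \eqref{eq:fresh}, the new points contribute at most $30K\epsilon=1/4$.

\emph{Step 2: $(K-1)\mathcal B\le C\sum_g w_gN_{\lambda_g}(\sigma^g-s_g)$.}
Fix $g$. Let $U_\tau$ be the set of $\tau$-crowded points with $\lambda_g\in[\tau/128,\tau/2)$. Put
\[
b=10c\tau,\qquad V=\bigcup_{x\in U_\tau}B(x,b),\qquad h_\tau=(b-d(\cdot,V))^+ .
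\]
On the support of $h_\tau$ we have $\lambda_g\in[\tau/256,\tau]$. There $u\lambda_g\in[\tau/512,\tau]$, so $\sigma^g\ge\nu_\tau$.

Take a maximal set of points of $U_\tau$ at pairwise distance more than $2b$, say $m$ of them. Then $\nu_\tau(V)\ge m/8$. The balls of radius $4b<\tau/128$ around these points cover the support of $h_\tau$, so the support has $s_g$-mass at most $m\epsilon\le\nu_\tau(V)/2$. Hence
\[
\ip{h_\tau}{\sigma^g-s_g}\ge b\,\nu_\tau(U_\tau)/2 .
\]
Each point lies in at most nine of the supports, and $h_\tau\le\lambda_g$. Thus $\frac1{18}\sum_\tau h_\tau$ is a test function for $N_{\lambda_g}$. Sum over $g$ and use \eqref{eq:steep}.

\emph{Step 3.}
We have $N_{\lambda_g}(a_g-P^g-\sigma^g)\le|f_g|+D_g$, so Lemma~\ref{lem:sparse} gives
\begin{equation}\label{eq:aP}
N_{\lambda_g}(a_g-P^g)\le C\big(|f_g|+D_g+\ex_{\lambda_g}(\sigma^g)\big).
\end{equation}
Also $\sigma^g-s_g=(a_g-P^g)+\partial f_g-(y-P^g-\sigma^g)$. Together with Steps 1 and 2, this yields
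\[
\mathcal E\le\frac{C}{K-1}(L+D+\mathcal E).
\]
We choose $K$ so that the coefficient is at most $1/2$. Then $\mathcal E\le L+D$.
\end{proof}

\begin{lemma}\label{lem:switch}
Put $b_i=\|P_i-P_{i+1}\|_{\Lambda_{i+1}}$. Then $\sum_iK^ib_i$ and $\sum_g w_gN_{\lambda_g}(a_g-P^g)$ are paid.
\end{lemma}
\begin{proof}
The second claim follows from \eqref{eq:aP}. For the first, note that
\[
P_i-P_{i+1}-\sigma_{i+1}\le\err_{i+1}-\err_i,\qquad P_{i+1}-P_i-\bar s_i\le\err_i-\err_{i+1}.
\]
The measure $\bar s_i$ is $\Lambda_{i+1}$-sparse by \eqref{eq:fresh}. Two applications of Lemma~\ref{lem:sparse} give $b_i\le C(e_i+e_{i+1}+\ex_{\Lambda_{i+1}}(\sigma_{i+1}))$.
\end{proof}

\subsection{Constructing the Bundles}
\begin{proof}[Proof of Theorem~\ref{thm:bundle}]
Write $P_i-P_{i+1}=\partial F_i+q_i$, where $q_i$ is integral, $|q_i|\le|P_i-P_{i+1}|$, and $|F_i|+\ip{\Lambda_{i+1}}{|q_i|}=b_i$. Each unit of $q_i^+$ becomes a center, and each unit of $q_i^-$ becomes an extra source. A unit at $x$ gets \emph{level} $i$ and height $\Lambda_{i+1}(x)$. Ordinary sources get level $I$.

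For $i=I-1,\dots,0$, assign some of the unassigned mass of the sources of level at least $i$ to the centers of level at least $i$. Do so to minimize
\[
m_i=\text{transport cost of this step}+\sum_{p\text{ of level}\ge i}\Lambda_i(p)\cdot(\text{capacity of $p$ left unfilled}).
\]
The particles created in this step have level $i$. Before the step, unfilled capacity minus unassigned mass equals $\sum_{j\ge i}q_j-y$ plus the boundary of the earlier transports. Since $P_i-y\le-\err_i$, we get
\[
m_i\le e_i+\sum_{j\ge i}b_j+\sum_{j>i}m_j .
\]
Multiplying by $K^i$ and summing shows that $\sum_iK^im_i$ is paid. Finally, add centers or extra sources of height $\Lambda_0(x_0)$ at an arbitrary point $x_0$ to balance the totals. Complete the assignment arbitrarily, using particles of level $-1$.

Say $g$ \emph{sees} a particle of level $i$ if $\Lambda_{i+1}(p)<\lambda_g(p)$ at its center $p$. That center is then visible to $g$. Define
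\[
\alpha_g=\sum_{\text{seen particles}}m\cdot\len\ +\sum_{\substack{\text{unseen particles}\\ \text{with visible center}}}m\cdot\lambda_g(p).
\]
We claim that $\sum_g w_g\alpha_g$ is paid.
\begin{itemize}
\item By \eqref{eq:weight}, the distances of seen particles contribute at most $\sum_iK^{i+1}m_i$.
\item A particle of a level-$j$ source or center has level at most $j$, so it is seen by weight less than $K^{j+1}$. The heights therefore contribute at most $\sum_jK^{j+1}b_j$.
\item Let $p$ be visible, and let $i$ be the level of $\lambda_g(p)$ at $p$. The unseen mass of $p$ is its unfilled capacity after step $i$. So the second sum contributes at most $\sum_iK^{i+1}m_i$.
\end{itemize}
This proves (iii), and it accounts for the seen particles in (iv).

Let $\sigma^\circ$ consist of the unseen particles with visible sources, placed at their sources. Let $q^g=\sum_i\one_{\{\Lambda_{i+1}<\lambda_g\}}q_i$, which counts visible centers minus visible extra sources. Take a 1-Lipschitz $h$ with $0\le h\le\lambda_g$. At an invisible source, $h(x)\le t_x\le\len$. So the seen particles with visible sources have $h$-integral at least that of the visible centers minus $2\alpha_g$. Hence $\ip h{\sigma^\circ}\le\ip h{y-q^g}+2\alpha_g$, and
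\[
N_{\lambda_g}(\sigma^\circ-s_g)\le2\alpha_g+|f_g|+N_{\lambda_g}(a_g-P^g)+\|P^g-q^g\|_{\lambda_g}.
\]
For the last term, telescoping gives
\[
P^g-q^g=\sum_i\one_{\{\Lambda_{i+1}<u\lambda_g\}}\partial F_i-\sum_i\one_{\{u\lambda_g\le\Lambda_{i+1}<\lambda_g\}}q_i .
\]
Apply Lemma~\ref{lem:mult} to the first sum, and use $\lambda_g\le2\Lambda_{i+1}$ in the second. By \eqref{eq:weight}, the weighted total is at most $C\sum_iK^{i+1}b_i$ in expectation over $u$. So $\sum_g w_gN_{\lambda_g}(\sigma^\circ-s_g)$ is paid.

Take an optimal solution for $N_{\lambda_g}(\sigma^\circ-s_g)$. Declare free the mass that is matched into $s_g$ within distance $\lambda_g(x)/2$ of its source $x$. All other mass of $\sigma^\circ$ pays at least $\lambda_g(x)/2$, which gives (iv). Obtain $s'_g$ from $s_g$ by moving the partners of the free particles to the sources of those particles. This gives (ii) and the first part of (i). Mass at $z$ moves by at most $\lambda_g(z)$, and $\lambda_g\le2\lambda_g(x)$ on $B(x,\lambda_g(x))$. This gives the second part of (i).
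\end{proof}

\section{Rounding to a Constant Denominator}\label{sec:network}
Put $\zeta=\epsilon/10^5$, and fix a power of two $\eta\le\zeta/108$.

\begin{theorem}\label{thm:lattice}
We can sample $Y\in(\eta\Z)^X$ with $|Y(x)-y(x)|<\eta$ for all $x$, $Y(X)=k$ and $\E Y=y$, such that $\sum_g w_gN(a_g-Y)$ is paid.
\end{theorem}

\subsection{The Network}
Fix a bundling from Theorem~\ref{thm:bundle}. The \emph{scales} are $\delta,4\delta,16\delta,\dots$. We call a quantity \emph{negligible} if it is $O(\delta)$ times $|X|$ plus the number of centers. We take $\delta$ so small that a negligible error for each group adds only $O(L)$ in total.

A source or center of height $t$ \emph{enters} at the least scale that is at least $1000t$. A particle \emph{exits} at the least scale $\ell\ge\max\{1000t_x,1000t_p,d(x,p)\}$.

\paragraph{Supply clusters.}
At scale $\tau$, we cluster the particles whose source has entered and which have $\ell\ge\tau$. Each is regarded as lying at its source. Start with one \emph{block} for each source entering now, anchored at that source. Add one block for the remaining particles of each cluster of scale $\tau/4$, with that cluster's anchor.

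While some ball $B(z,\tau)$ contains mass at least $\zeta$ from unmerged blocks, merge all unmerged blocks that have a particle within $6\tau$ of $z$. The result is a \emph{heavy} cluster with \emph{anchor} $z$, and the mass that was found in the ball is its \emph{core}. The blocks left over become \emph{light} clusters.

By induction, every particle is within $12\tau$ of its anchor. Distinct cores are more than $5\tau$ apart. The light clusters have total mass less than $\zeta$ in every ball of radius $\tau$.

\paragraph{Demand clusters.}
At scale $\tau$, give each center that has entered the mass of its particles with $\ell\ge\tau$. Repeatedly choose an anchor $z\in X$ that maximizes the unclustered mass in $B(z,\tau)$, and call this mass the \emph{core}. Make a cluster from all unclustered centers in $B(z,3\tau)$.

\paragraph{Rounding.}
A particle travels from its source up through its supply clusters to scale $\ell$. It crosses to the scale-$\ell$ demand cluster of its center, descends through that center's demand clusters, and ends at the center. Let $\varphi_e$ be the total mass on edge $e$. Identifying all sources and centers makes $\varphi$ a circulation.

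A \emph{rounding step} takes an undirected cycle of edges whose values are not in $\eta\Z$. It pushes flow around the cycle in a random direction, with mean zero, until some value reaches $\eta\Z$. Call an edge \emph{inner} if it joins two demand clusters, or joins a heavy cluster to a demand cluster.

First apply rounding steps to cycles of inner edges. This yields $\varphi'$, in which the inner edges with values outside $\eta\Z$ form a forest. Root the forest and let each of its edges be \emph{owned} by its lower end, so that a node owns at most one edge. Then apply rounding steps to all cycles, which yields $\psi$ with values in $\eta\Z$.

Let $Y(x)$ be the value of $\psi$ on the edge leaving the ordinary source $x$. Edges at extra sources and at centers carry exactly $1$ and never change. So $Y$ has all the required properties except possibly the cost bound.

\subsection{The Cost of a Group}
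Fix $g$ and drop it from the notation. We first isolate a property of the demand clusters. Call a point $x$ \emph{near} at scale $\tau$ if $1000\lambda(x)\le\tau$, and \emph{far} otherwise. Let $Z_\tau$ be a maximal set of near points at pairwise distance more than $\tau$.

\begin{lemma}\label{lem:claim}
Some demand clusters of scale $\tau$ can be given distinct points of $Z_\tau$ within $4\tau$ of their anchors, so that the other clusters have total mass at most that of the far centers.
\end{lemma}
\begin{proof}
Go through the clusters in order of creation. Call a center \emph{covered} if it is within $\tau$ of a point of $Z_\tau$ that has not yet been given away. Initially, only far centers are uncovered.

If the core contains a covered center, give the cluster the corresponding point $z$. The cluster absorbs everything left in $B(z,\tau)$, so no remaining center becomes uncovered. Otherwise, if the cluster contains a covered center, again give it the corresponding point $z$. By the greedy choice, the mass that becomes uncovered is at most the mass of the core, which was uncovered and is now removed. In both cases, the uncovered, unclustered mass does not increase. Every other cluster decreases it by its own mass.
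\end{proof}

Call the clusters that receive no point \emph{unmatched}. Let $\Xi$ be the sum of $200\tau|\varphi'_e-\psi_e|$ over all unmatched clusters, of every scale $\tau$, and all edges $e$ at them. We have $\E|\varphi'_e-\psi_e|\le2\varphi_e$. A center that has entered and is far is visible. So by Lemma~\ref{lem:claim} and Theorem~\ref{thm:bundle}(iii), $\E\,\Xi$ is $O(\kappa)$ up to a negligible term.

\begin{proof}[Proof of Theorem~\ref{thm:lattice}]
It suffices to show that $\ip h{a-Y}\le O(\kappa)+\Xi$, up to a negligible term, for every 1-Lipschitz $h$ with minimum $0$.

Extend $h$ to the network as follows. Put $H=h$ at sources and centers. For a cluster $Q$ of scale $\tau$ with anchor $z$, put
\[
H(Q)=\begin{cases}(h(z)-24\tau)^+&\text{if $Q$ is a supply cluster,}\\ (h(z)-50\tau)^+&\text{if $Q$ is a demand cluster.}\end{cases}
\]
The \emph{drop} of an edge is $\Delta_e=H(\text{tail})-H(\text{head})$. By flow conservation and Theorem~\ref{thm:bundle}(i),
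\begin{equation}\label{eq:total}
\ip h{a-Y}\le\kappa-\ip h{s'}+\sum_e(\varphi'_e-\psi_e)\Delta_e .
\end{equation}
The edges at sources and centers contribute a negligible amount.

Suppose $e$ leaves a supply cluster $Q$ of scale $\tau$. The anchors of its ends are within $60\tau$ if it goes to the next scale, and within $16\tau$ if it goes to a demand cluster. In both cases,
\begin{equation}\label{eq:drop}
\min\{H(Q),10\tau\}\le\Delta_e\le\min\{H(Q),132\tau\}.
\end{equation}

We treat $\ip h{s'}$ as a budget of $h(x)$ for each unit of $s'$ at $x$. A particle from $x$ has $H\le h(x)$ at its first cluster. So by Theorem~\ref{thm:bundle}(ii), a free particle can pay from this budget for the drops of its edges out of supply clusters.

Call $x$ \emph{slack} at scale $\tau$ if it is near and $h(x)\ge\tau$. Let $S_\tau$ be the largest number of slack points at pairwise distance more than $\tau/2$. If $s=0$, then $h\le\lambda$ and there are no slack points.

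Call a particle \emph{prepaid} at scale $\tau$ if it lies in a supply cluster of that scale, is not free, and has a far source. That source is visible. By Theorem~\ref{thm:bundle}(iv), charging $O(\tau)$ per unit of prepaid mass at every scale costs $O(\kappa)$ plus a negligible term. In a supply cluster with $H>0$, every particle has $h(x)\ge12\tau$. It is therefore free, prepaid, or at a slack point.

We now bound the terms of \eqref{eq:total} at scale $\tau$.

\emph{Edges out of light clusters.}
Here $\varphi'_e=\varphi_e$ and $\psi_e\ge0$, so the term is at most $\varphi_e\Delta_e$. Free particles pay their share from the budget, and prepaid particles are accounted for. The slack points are covered by $S_\tau$ balls of radius $\tau/2$, so the rest costs at most $132\zeta\tau S_\tau$.

\emph{Heavy clusters.}
Charge a heavy cluster $Q$ for its edge to the next scale and for the edge it owns. The charge is at most $2\eta\min\{H(Q),132\tau\}$, so assume $H(Q)>0$. At most $S_\tau$ cores contain a slack point, and these clusters cost at most $264\eta\tau S_\tau$ in total.

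Any other core contains prepaid mass at least $\zeta/2$ or free mass at least $\zeta/2$. In the first case, the prepaid mass covers the charge. In the second case, \eqref{eq:drop} and $\eta\le\zeta/108$ show that half of the drops of these free particles cover it.

\emph{Demand clusters.}
The only edges left with $\varphi'_e\ne\psi_e$ are owned by demand clusters. An edge at a demand cluster of scale $\tau$ has $|\Delta_e|\le200\tau$. Comparing anchors shows that $\Delta_e=0$ unless $h\ge8\tau$ at the anchor of that cluster. Unmatched clusters are covered by $\Xi$. For any other cluster whose edge has $\Delta_e\ne0$, its point of $Z_\tau$ is slack. These clusters cost at most $200\eta\tau S_\tau$.

\emph{The unspent budget.}
We still owe $\sum_\tau(132\zeta+464\eta)\tau S_\tau$. The scales below $256\delta$ are negligible. We claim that a unit of $s'$ at $x$ has unspent budget at least
\[
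\sum\{\tau':\ \tau'\text{ is a scale},\ h(x)\ge200\tau',\ \text{and the unit is not in a light cluster of scale $\tau'$}\}.
\]
This is clear if the unit is not a free particle. A free particle has three disjoint unspent amounts.
\begin{itemize}
\item If it enters at scale $\tau_0$, then $h(x)$ exceeds $H$ at its first cluster by at least $\min\{h(x),12\tau_0\}$. This covers the scales $\tau'<\tau_0$.
\item In a heavy cluster of a listed scale $\tau'$, its drop is at least $10\tau'$, and half of this is unspent.
\item If some listed scale exceeds $\ell$, then its first demand cluster has $H\ge h(x)-54\ell\ge h(x)/2$. This covers the scales $\tau'>\ell$.
\end{itemize}

Now let $x$ be slack at scale $\tau\ge256\delta$, and put $\tau'=\tau/256$. The ball $B(x,\tau')$ contains $B(x,3\lambda(x))$, so it has $s'$-mass at least $\epsilon$. Less than $\zeta$ of this mass lies in light clusters of scale $\tau'$, and $h\ge255\tau'$ on the ball. For slack points more than $\tau/2$ apart, these balls are disjoint. So the unspent budget is at least $\sum_{\tau\geq 256\delta}(\epsilon-\zeta)\tau S_\tau/256$, which covers what we owe.
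\end{proof}

\section{Rounding Half-Integral Solutions}\label{sec:half}

\begin{theorem}\label{thm:half}
If $y$ is half-integral, we can sample a rounding $Y$ for which every outcome satisfies $\sum_g w_gN(a_g-Y)\le2402L$.
\end{theorem}

Call the points where $y$ is not an integer \emph{atoms}, and let $T$ be the set of atoms. We build a perfect matching $M$ of $T$ in batches. On each edge of $M$, we round a uniformly random end up and the other end down.

\subsection{Charged Edges}
Take $s_g$ and $f_g$ half-integral, and let $O_g$ be the set of points where $s_g$ is not an integer. The pairs with non-integral flow form a graph whose odd-degree vertices are $T\triangle O_g$. So $T\triangle O_g$ has a perfect matching $J_g$ of length $|J_g|\le2|f_g|$.

An unmatched atom is \emph{active} for $g$ if the path of $J_g\cup M$ that starts there ends at a different unmatched atom. Otherwise the path, which may be trivial, ends in $O_g$ and can never be extended at that end. So an inactive atom stays inactive. The \emph{activity} of an atom is the total weight of the groups for which it is active. An edge of $M$ is \emph{charged} to $g$ if one of its ends was active for $g$ just before its batch.

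\begin{lemma}\label{lem:charged}
$N(a_g-Y)$ is at most $2|f_g|$ plus the length of the edges charged to $g$.
\end{lemma}
\begin{proof}
An uncharged edge joins two paths that end in $O_g$ and use only edges of $M$ from earlier batches. Its component in the final graph $J_g\cup M$ is therefore a path with both ends in $O_g$. That component has no other uncharged edge.

Undo the rounding on each charged edge by sending $1/2$ along it. For an uncharged edge, carry the two errors $\pm1/2$ to the ends of its component. There $s_g\ge1/2$ absorbs them. Together with $f_g$, this costs at most $|f_g|+|J_g|/2$ plus the length of the charged edges.
\end{proof}

\subsection{Growing Moats}
Join every pair $x,z\in X$ by a segment of length $d(x,z)$. We maintain a closed subset $Z$ of this metric graph, initially empty. Let $d_Z$ be the shortest-path distance when length inside $Z$ is not counted.

An atom is \emph{live} until it is retired or matched. For a live atom $a$, let $2r(a)$ be its $d_Z$-distance to the nearest other live atom. To \emph{retire} $a$ with radius $r\le r(a)$ means to add the closed $d_Z$-ball of radius $r$ around $a$ to $Z$. We call this ball a \emph{moat}. The moats form a laminar family, and the components of $Z$ are the maximal moats.

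\begin{lemma}\label{lem:margin}
The value $r(a)$ never decreases while $a$ is live. A moat of radius $r$ always remains at $d_Z$-distance at least $r$ from every live atom.
\end{lemma}
\begin{proof}
Suppose $a$ is retired with radius $r$, and $Z$ becomes $Z'$. Let $A\ni a$ be a set of live atoms. Consider a path from $A\setminus\{a\}$ to a point $x$ that meets the new moat. It has length at least $r$ before its first entry, and at least $d_Z(a,x)-r$ after its last exit. So $d_{Z'}(A\setminus\{a\},x)\ge d_Z(A,x)$.

For the first claim, take $x$ to be a live atom and $A$ to be all the others. The second claim holds when the moat is created, and taking $A$ to be all live atoms shows that it persists.
\end{proof}

We process levels $W=25^j$, from the largest one not exceeding $\sum_g w_g$ down to $W=1$. Let $M^\circ$ be the matching built on earlier levels. For a subset $U$ of the metric graph, define
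\[
\Phi(U)=\sum_g w_g\operatorname{length}(J_g\cap U\setminus Z)+W\operatorname{length}(M^\circ\cap U\setminus Z).
\]
A live atom $a$ is \emph{paying} if its open $d_Z$-ball $U$ of radius $r(a)$ has $\Phi(U)\ge Wr(a)$. Each level has two phases.
\begin{enumerate}
\item While there are paying atoms $a,b$ with $d_Z(a,b)=2r(a)=2r(b)=2r$, retire $a$ and then $b$, both with radius $r$. Then add to $M$ a minimum-length perfect matching of the atoms retired in this phase, using only pairs that lie in the same component of $Z$.
\item Let $A$ be the set of atoms that are now paying, and record their radii $r(a)$. Retire them with these radii, as Lemma~\ref{lem:margin} allows. Add to $M$ a minimum-length matching of unmatched atoms that covers $A$.
\end{enumerate}
After the last level, match the remaining atoms arbitrarily. The set $Z$ meets each segment in at most two end pieces, so all of this takes polynomial time.

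Let $M_W$ be the edges added on level $W$. Let $G_W$ be the sum of the radii of the moats created on level $W$.

\begin{lemma}\label{lem:activity}
After level $W$, every unmatched atom has activity less than $W$.
\end{lemma}
\begin{proof}
Consider an atom $a$ with activity at least $W$ at the end of Phase 1. Let $m$ be the length of $M^\circ\setminus Z$ inside its open ball $U$ of radius $r(a)$. Each active path from $a$ leaves $U$. The edges from Phase 1 on such a path can be replaced by walks inside $Z$. So each group for which $a$ is active has $\operatorname{length}(J_g\cap U\setminus Z)\ge r(a)-m$. Hence $\Phi(U)\ge W(r(a)-m)^++Wm\ge Wr(a)$. Thus $a$ is paying, and it is matched in Phase 2.
\end{proof}

\begin{lemma}\label{lem:connect}
$|M_W|\le5G$, where $G=\sum_{W'\ge W}G_{W'}$.
\end{lemma}
\begin{proof}
For each phase, we build a subgraph $\mathcal H$ of the metric graph. We then use the fact that an even set of points in a connected graph can be matched at cost at most the length of the graph. At the start of each construction, all moats are unmarked, and a moat of radius $r$ holds a deposit of $2r$.

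We need a procedure that connects a point $x$ of a moat $B$ to its atom, inside $B$. Its cost will be at most the radius of $B$ plus the deposits of the moats it marks. Follow a shortest path from $x$ to the atom, in the distance $d_Z$ that was current when $B$ was created. We may assume that the path meets each \emph{child} of $B$ in one interval, where a child is a maximal moat properly inside $B$. Buy the parts of the path outside the children, and treat the children as follows.
\begin{itemize}
\item At an unmarked child, recursively connect the entry and exit points to the child's atom. Pay with the child's deposit, and mark it.
\item At the first marked child, recursively connect the entry point to the child's atom, and stop. By Lemma~\ref{lem:margin}, the child's radius is at most the length of the rest of the path.
\end{itemize}
When a call ends, every marked child is connected to the atom of its parent. So the procedure is correct and has the stated cost.

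In Phase 1, each atom $a$ lies in the moat of its partner $b$, and we connect the two. This gives $\mathcal H\subseteq Z$ of length at most $3G$. Each component of $\mathcal H$ contains an even number of the atoms retired in this phase.

Now consider the start of Phase 2. The nearest live atom $a'$ to a paying atom $a$ either is not paying or has $r(a')<r(a)$, because Phase 1 has ended. Process $A$ in order of increasing $r(a)$. Follow a shortest path from $a$ to $a'$ by the same rules, with the components of $Z$ in the role of children. By induction, every processed atom and every marked component is connected to a non-paying atom. The total length is at most $\sum_{a\in A}2r(a)$ plus the deposits, which is at most $2G$. In each component of $\mathcal H$ with an odd number of paying atoms, we also match one non-paying atom.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:half}]
A step of Phase 1 decreases the total $\Phi$-measure by at least $Wr$, and it adds $2r$ to $G_W$. In Phase 2, the open balls of the paying atoms are disjoint, and all of them end up in $Z$. So level $W$ decreases the total measure by at least $WG_W/2$.

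Let $D_W$ be the decrease of $\sum_g w_g\operatorname{length}(J_g\setminus Z)$ on level $W$. Then $\sum_WD_W\le2L$, and
\[
WG_W\le2D_W+2W\sum_{W'>W}|M_{W'}| .
\]
Put $\mathcal G=\sum_WWG_W$ and $\mathcal M=\sum_WW|M_W|$. Summing over the levels gives $\mathcal G\le4L+\mathcal M/12$. Lemma~\ref{lem:connect} gives $\mathcal M\le6\mathcal G$. Hence $\mathcal M\le48L$.

By Lemma~\ref{lem:activity}, an edge of $M_W$ is charged to groups of total weight at most $50W$. The final batch is charged to no group. Lemma~\ref{lem:charged} now bounds the total cost by $2L+50\mathcal M\le2402L$.
\end{proof}

\section{Completing the Proofs}
\begin{proof}[Proof of Theorem~\ref{thm:round}]
Apply Theorem~\ref{thm:lattice}. While the current vector lies in $(\beta\Z)^X$ with $\beta\le1/2$, divide it and all the $a_g$ by $2\beta$, apply Theorem~\ref{thm:half}, and scale back. This doubles $\beta$, and it happens $\log_2(1/\eta)=O(1)$ times.

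Every step preserves the expectation and the total mass, and keeps each coordinate between $\lfloor y(x)\rfloor$ and $\lceil y(x)\rceil$. There are polynomially many levels, centers and scales. Apart from the explicit procedures above, we solve only transportation and matching problems.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Solve \eqref{eq:lp} with each value $k'\le k$ in place of $k$, and keep the best feasible solution. Identify colocated points. Let $y(x)$ be the fractional opening at location $x$, and let $a_g$ count the clients of $G_g$. Apply Theorem~\ref{thm:round} with unit weights, and open the $Y(x)$ cheapest facilities at each $x$.

The cheapest cost of opening an amount $t$ at $x$ is linear between consecutive integers $t$. So the expected opening cost is at most that of the LP. Group $g$ has an injective assignment of cost $N(a_g-Y)$, by integrality of bipartite matching. So the expected connection cost is at most $C_0$ times that of the LP.
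\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:obl}]
If $N(a-y)=0$, then $a\le\lfloor y\rfloor$ and every rounding works. There are finitely many other vectors $a$, and the distributions of roundings of $y$ form a polytope. Given any distribution $q$ on these vectors, apply Theorem~\ref{thm:round} with weights $q(a)/N(a-y)$. The minimax theorem gives the claim.
\end{proof}

\subsection{Challenges for Larger Capacities and Oblivious Rounding}
Our proof uses the integrality of the vectors $a_g$ throughout. If a facility may serve $b>1$ clients of a group, the demand becomes $a_g/b$, and Theorem~\ref{thm:round} no longer applies. Our algorithm also needs the list of groups, although Corollary~\ref{cor:obl} shows that a good rounding exists without it.

\begin{conjecture}
A rounding satisfying Corollary~\ref{cor:obl}, possibly with a larger constant, can be sampled in polynomial time from $(X,d)$ and $y$ alone.
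\end{conjecture}

\appendix
\section{AI Methodology}
This paper, including its proofs, was produced by an AI model (Claude). It has not been refereed or formally verified.

\end{document}
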